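# Which complete theories are p-dialectical?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amidei, Andrews, Pianigiani, San Mauro and Sorbi proved that no uniformly $\Delta^0_2$ family contains all $p$-dialectical completions of Peano Arithmetic. We determine these completions exactly. A complete theory $A$ is $p$-dialectical if and only if $W\le_m A\le_{\rm T}W$ for some c.e. set $W$. It is dialectical if and only if it has c.e. truth-table degree. We also give exact criteria when the deduction operator is prescribed. For every effectively inseparable theory, sound or not, every $\Delta^0_2$ set can be coded into a $p$-dialectical completion without adding axioms to the theory. We determine the truth-table degrees of these completions, and show that their levels in the Ershov hierarchy are exactly the infinite powers of $\omega$.

## 1. Introduction

A dialectical system [13] proposes sentences in a computable order and discards a proposal when it leads to a contradiction. A $p$-dialectical system [3] instead replaces the proposal by a revised one. A $q$-dialectical system [1] can do both. A system *represents* the set of sentences that it eventually accepts, and that set is called dialectical, $p$-dialectical or $q$-dialectical accordingly. The definitions are recalled in Section 2.

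### Previous results

Dialectical and $q$-dialectical sets have exactly the c.e. Turing degrees. Dialectical sets are $\omega$-c.e., whereas $q$-dialectical sets occur throughout the Ershov hierarchy [2]. Every $p$-dialectical set is $q$-dialectical [3]. Andrews and San Mauro [4] proved that the converse fails.

For complete theories, Bernardi [6] showed that every c.e. truth-table degree contains a dialectical completion of a suitable propositional theory (see [3, Lemma 5.2]). To my knowledge, the strongest previous result on $p$-dialectical completions is the main theorem of [3].

> **Theorem** ([3, Theorem 6.3]). For every uniformly $\Delta^0_2$ family $(V_e)_{e\in\omega}$, there is a $p$-dialectical system with connectives that represents a completion of $\mathsf{PA}$ different from every $V_e$.

In particular, some $p$-dialectical completion is not $\omega$-c.e., and hence is not dialectical. The system built in [3] uses the deduction operator of a c.e. extension of $\mathsf{PA}$, constructed to defeat the given family.

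### New results

Theories are deductively closed, and complete theories are consistent. Let $T$ be a c.e. theory. A dialectical or $p$-dialectical system is **over $T$** if its operator is
$$\mathrm{Cn}_T(X)=\{\varphi:T\cup X\vdash\varphi\}$$
and its contradiction is $\bot$. Such a system has connectives in the sense of [3]. When "over $T$" is omitted, any operator is allowed.

**Theorem A.** *For a complete theory $A$, the following are equivalent.*

1. *$A$ is represented by a system of one of the three kinds.*
2. *$A$ is $p$-dialectical over some c.e. theory $S\subseteq A$.*
3. *There is a c.e. set $W$ with $W\le_m A\le_{\rm T}W$.*

*Likewise, $A$ is dialectical if and only if it is dialectical over some c.e. theory $S\subseteq A$, if and only if it is truth-table equivalent to a c.e. set. In both statements, $S$ can be chosen to contain any given c.e. subtheory of $A$.*

Thus no complete theory witnesses the separation of $q$-dialectical from $p$-dialectical sets in [4]. The result of [3] that $q$-dialectical completions are dialectical concerns only $q$-systems with connectives and good approximations, so it does not conflict with Theorem A.

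For a prescribed operator we need one definition. Let $A$ be a completion of $T$. A set $W$ is **$T$-coded in $A$** if there is a computable sequence of sentences $(\theta_n)$ such that
$$n\in W\ \Rightarrow\ T\vdash\theta_n,\qquad\qquad n\notin W\ \Rightarrow\ \neg\theta_n\in A.$$
In that case $W\le_m T$ and $W\le_m A$. In particular, $W$ is c.e.

**Theorem B.** *Let $A$ be a completion of a c.e. theory $T$.*

1. *$A$ is $p$-dialectical over $T$ if and only if $A\le_{\rm T}W$ for some set $W$ that is $T$-coded in $A$. The system can then be chosen loopless.*
2. *$A$ is dialectical over $T$ if and only if $A\le_{tt}W$ for some set $W$ that is $T$-coded in $A$.*

Let $K$ be the halting set. The $\Sigma_1$ sentences "$n\in K$" show that $K$ is $\mathsf{PA}$-coded in every $\Sigma_1$-sound completion of $\mathsf{PA}$. Since the $\omega$-c.e. sets are those truth-table reducible to $K$, we obtain the following.

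**Corollary.** *A $\Sigma_1$-sound completion of $\mathsf{PA}$ is $p$-dialectical over $\mathsf{PA}$ if and only if it is $\Delta^0_2$. It is dialectical over $\mathsf{PA}$ if and only if it is $\omega$-c.e.*

A consistent c.e. theory is *effectively inseparable* (e.i.) if its provable and refutable sentences form an effectively inseparable pair. Every consistent c.e. theory that interprets Robinson's $\mathsf Q$ is e.i.

**Theorem C.** *Let $T$ be an e.i. theory.*

1. *There is a computable sequence of sentences $(\xi_n)$ with the following property. For every $\Delta^0_2$ set $B$, some completion $A_B$ is $p$-dialectical over $T$ and satisfies*
$$B=\{n:\xi_n\in A_B\},\qquad A_B\equiv_{tt}B\oplus K.$$
2. *For any set $B$, the following are equivalent.*
   - *(i) $B$ is truth-table equivalent to a completion that is $p$-dialectical over $T$.*
   - *(ii) $B$ is truth-table equivalent to a completion of $T$ represented by some system.*
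   - *(iii) $B$ is $\Delta^0_2$, and both some completion of $T$ and some Turing complete c.e. set are truth-table reducible to $B$.*

The theorem of [3] follows from part 1 by taking $B=\{e:\xi_e\notin V_e\}$. It therefore holds for every e.i. theory, and with that theory's own deduction operator.

The *level* of a set is the least $\alpha$ such that the set has a computable approximation whose changes are counted down by ordinals below $\alpha$. Section 5 fixes the ordinal notations, which may extend through any prescribed computable ordinal.

**Theorem D.** *Let $T$ be an e.i. theory. For an ordinal $\alpha$ in the notation system, the following are equivalent.*

1. *Some completion that is $p$-dialectical over $T$ has level $\alpha$.*
2. *Some completion of $T$ has level $\alpha$.*
3. *$\alpha=\omega^\beta$ for some $\beta\ge1$.*

The last theorem gives four examples showing that these results are sharp.

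**Theorem E.** *Every e.i. theory $T$ has:*

1. *an $\omega$-c.e. completion that is $p$-dialectical over $T$ but is not dialectical;*
2. *a completion of Turing degree $\mathbf 0'$ that no system represents;*
3. *a completion that is dialectical over a c.e. extension of $T$ but is not $p$-dialectical over $T$.*

*Moreover:*

4. *There is an essentially undecidable c.e. theory whose $p$-dialectical completions all lie in one uniformly $\Delta^0_2$ family.*

Part 1 separates $p$-dialectical from dialectical completions at the lowest possible level. Part 2 shows that the criterion in Theorem A cannot be expressed by Turing degree alone. Part 3 shows that forbidding extra axioms is a real restriction. Part 4 shows that "e.i." cannot be weakened to "essentially undecidable", even for the conclusion of the theorem of [3].

## 2. Preliminaries

Languages are computable, and either first-order or propositional. We identify sentences with natural numbers, and write $\varphi_k$ for sentence number $k$. Put $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$. The empty conjunction is $\top$. Sets are identified with their characteristic functions.

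If $A$ is a complete theory, a truth-table condition on $A$ can be expressed by a single sentence. Hence $X\le_{tt}A$ implies $X\le_m A$.

### Systems

Every system has the following data:

- an enumeration operator $H$ that is a closure operator with $H(\emptyset)\neq\emptyset$, together with an increasing computable approximation $(H_s)$;
- a contradiction $c$ with $H(\{c\})=\omega$;
- a computable permutation $f_0,f_1,\dots$ of $\omega$.

A $p$- or $q$-dialectical system also has a total computable *revising function* $f^-$, all of whose orbits are infinite. A $q$-dialectical system has in addition a *counterexample* $c^-\notin\operatorname{range}(f^-)$.

Call a set $D$ **bad** if $H(D)$ contains $c$ or, in a $q$-system, $c^-$. Badness of finite sets is c.e. We consider only consistent systems, that is, those in which $\emptyset$ is not bad. The others do not represent complete theories.

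We describe the procedures of [3] by recording only the top of each stack, as in [4]. The state at stage $s$ is a finite string $\sigma_s$ of sentences and blanks, with $\sigma_0=\langle f_0\rangle$. Let $L_s(n)$ be the set of sentences in positions below $n$.

At stage $s+1$, look for the least $z<|\sigma_s|$ such that $H_s$ shows $L_s(z+1)$ to be bad. If there is none, append $f_{|\sigma_s|}$. Otherwise the system **acts at $z$**. It deletes all entries beyond $z$ and performs one of two operations:

- *Excision:* replace the entry at $z$ by a blank, and append $f_{z+1}$.
- *Revision:* replace the entry $x$ at $z$ by $f^-(x)$.

A dialectical system always excises, and a $p$-dialectical system always revises. A $q$-dialectical system excises if $c\in H_s(L_s(z+1))$, and revises otherwise. By consistency and the minimality of $z$, a system never acts on a blank.

Put $A_s=H_s(L_s(|\sigma_s|-1))$ if $|\sigma_s|>1$, and $A_s=\emptyset$ otherwise. The system **represents**
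$$A=\{x:x\in A_s\text{ for all sufficiently large }s\}.$$
It is **loopless** if it acts only finitely often at each position. Write $L(u)$ for the eventual value of $L_s(u)$, when there is one.

The following facts are essentially contained in [1, 3].

**Lemma 2.1.** *Suppose a system represents $A$.*

*(a) Suppose it acts only finitely often below $u$. Then $L(u)$ exists and is not bad. In a $p$-dialectical system, position $u$ settles on the first $x$ in the sequence $f_u,f^-(f_u),\dots$ for which $L(u)\cup\{x\}$ is not bad, if there is one. In a dialectical system, it settles on $f_u$ if $L(u)\cup\{f_u\}$ is not bad, and on a blank otherwise. In particular, dialectical systems are loopless.*

*(b) If the system is not loopless, then $A$ is c.e.*

*(c) If it is loopless, then $L=\bigcup_uL(u)$ is not bad and $A=H(L)$. Hence no subset of $A$ is bad.*

*(d) If it is loopless and $L_s(n)$ is not bad, then $L_s(n)\subseteq L$.*

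*Proof.* (a) After the last action below $u$, or from the start if there is none, the string grows until position $u$ is filled with $f_u$. Call this stage $t_u$, so that $|\sigma_{t_u}|=u+1$. From then on $|\sigma_s|>u$, and the entries below $u$ are fixed. The set $L(u)$ is not bad: for $u=0$ this is consistency, and for $u>0$ badness would cause another action below $u$. The system eventually acts on a current entry $x$ at $u$ exactly when $L(u)\cup\{x\}$ is bad. This proves (a). It also shows that $H(L(u))\subseteq A$ if $u>0$.

(b) Let $u$ be the least position with infinitely many actions. An excision at $u$ after stage $t_u$ would be the last action there. So there are infinitely many revisions at $u$, and $|\sigma_s|=u+1$ infinitely often. Thus $A=H(L(u))$ if $u>0$, and $A=\emptyset$ if $u=0$.

(c) Since $H$ is finitary, the proof of (a) shows that $L$ is not bad and that $H(L)\subseteq A$. At each of the infinitely many stages $t_u$ we have $A_{t_u}\subseteq H(L)$. Hence $A\subseteq H(L)$.

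(d) Suppose the system later acts at a position below $\min(n,|\sigma_s|)$. The first such action would show that a subset of $L_s(n)$ is bad. Hence there is no such action, and these entries are permanent. ∎

### Quoted results

Let $(\Phi_e)$ list the Turing functionals. A total function $d$ is *diagonally noncomputable* (DNC) if $d(e)\ne\Phi_e^\emptyset(e)$ whenever the latter is defined. We use the following published results. None is needed for Theorems A and B.

**(F1)** (Pour-El and Kripke [16, Theorem 2].) For any two e.i. theories, there are computable maps between their sets of sentences that induce mutually inverse isomorphisms of their Lindenbaum algebras.

**(F2)** (The superlow form of the low basis theorem [12]; see [15, §1.8].) Every nonempty $\Pi^0_1$ subclass of $2^\omega$ has a member $C$ with $C'\le_{tt}K$.

**(F3)** (Arslanov [5]; see [15, §4.1].) A c.e. set that computes a DNC function is Turing complete. If the reduction has computably bounded use, the set is weak truth-table (wtt) complete.

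**(F4)** (Dekker [7].) There is a Turing complete hypersimple set $P$. In particular, $P$ is c.e., and there is no computable sequence of pairwise disjoint finite intervals each of which meets $\omega\setminus P$.

**(F5)** There is an essentially undecidable c.e. propositional theory $M$ with $M'\le_{\rm T}K$ such that every c.e. extension of $M$ is obtained by adding one axiom. Theories with this extension property were constructed by Martin and Pour-El [14]. By Downey, Jockusch and Stob [9], they exist in every array noncomputable c.e. degree, and some such degrees are low.

## 3. Proofs of Theorems A and B

### From systems to reductions

The first lemma refines, for complete theories, the theorem of [2] that represented sets have c.e. Turing degree.

**Lemma 3.1.** *Suppose a system represents a complete theory $A$. Then there is a c.e. set $W$ with $W\le_m A\le_{\rm T}W$. It can be chosen so that $A\le_{tt}W$ if the system is dialectical, and so that $W$ is $T$-coded in $A$ if the system is over $T$.*

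*Proof.* If the system is not loopless, then $A$ is c.e. and complete, hence decidable. Take $W=\emptyset$, coded by $\theta_n=\bot$.

Suppose the system is loopless. Define
$$W=\{\langle s,n\rangle:L_s(n)\text{ is bad}\},\qquad \theta_{\langle s,n\rangle}=\neg\bigwedge L_s(n).$$
The set $W$ is c.e. By Lemma 2.1(c,d), $L_s(n)$ is not bad exactly when $L_s(n)\subseteq A$. Hence $k\in W$ if and only if $\theta_k\in A$. If the system is over $T$, then "bad" means "inconsistent with $T$", so $T\vdash\theta_k$ for all $k\in W$.

Also $L=\bigcup\{L_s(n):\langle s,n\rangle\notin W\}$. Therefore $A=H(L)$ is c.e. in $W$. Since $A$ is complete, $A\le_{\rm T}W$.

For a dialectical system we use a different $W$, obtained by the usual argument for extreme paths through a tree. Put $a(i)=A(f_i)$. For a binary string $\tau$, put $D_\tau=\{f_i:\tau(i)=1\}$. Order strings of equal length lexicographically.

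The set $D_{a\restriction n}$ is contained in $A$, so it is not bad. Suppose $\tau>a\restriction n$, with first difference at $i$. Then $f_i\notin A$, so $L(i)\cup\{f_i\}$ is bad by Lemma 2.1(a). Since $L(i)\subseteq A\cap\{f_j:j<i\}$, this bad set is contained in $D_\tau$. Consequently
$$W:=\{\tau:D_\rho\text{ is bad for all }\rho\ge\tau\text{ of length }|\tau|\}=\{\tau:\tau>a\restriction|\tau|\}.$$
This set is c.e. Moreover $A\le_{tt}W$, because $a\restriction n$ is the greatest string of length $n$ outside $W$. Put
$$\theta_\tau=\bigwedge_{\rho\ge\tau,\ |\rho|=|\tau|}\neg\bigwedge D_\rho .$$
If $\tau\in W$, then none of these sets $D_\rho$ is contained in $A$, so $\theta_\tau\in A$. If the system is over $T$, then in fact $T\vdash\theta_\tau$. If $\tau\notin W$, the conjunct for $\rho=a\restriction|\tau|$ shows that $\neg\theta_\tau\in A$. ∎

### From reductions to systems

For the next two lemmas, let $W$ be $T$-coded in the completion $A$ by $(\theta_n)$. Call a sentence **safe** if it belongs to $A$ or is refutable in $T$. Each $\neg\theta_n$ is safe. We use the following observation.

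$$\text{If }D\subseteq A\text{ and }x\text{ is safe, then }T\cup D\cup\{x\}\text{ is consistent if and only if }x\in A.\tag{$*$}$$

**Lemma 3.2.** *If $A\le_{\rm T}W$, then a loopless $p$-dialectical system over $T$ represents $A$.*

*Proof.* Write $A=\Gamma^W$, and let $(W_s)$ be a computable enumeration of $W$. Suppose that $\Gamma^{W_s}(\varphi)$ halts within $s$ steps with output $i\in\{0,1\}$. Let $N$ be the set of oracle queries answered negatively, and put
$$\delta(\varphi,s)=\varphi^i\wedge\bigwedge_{n\in N}\neg\theta_n .$$
In all other cases put $\delta(\varphi,s)=\bot$.

If $N$ meets $W$, then $T$ refutes $\delta(\varphi,s)$. If $N$ does not meet $W$, then all the oracle answers were correct, so $i=A(\varphi)$ and $\delta(\varphi,s)\in A$. Thus:

1. every $\delta(\varphi,s)$ is safe;
2. for each $\varphi$, we have $\delta(\varphi,s)\in A$ for all sufficiently large $s$;
3. if $\delta(\varphi,s)\in A$, then it logically implies $\varphi^{A(\varphi)}$.

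By adding conjuncts $\top$, computably choose sentences $b(\varphi,s)$ logically equivalent to $\delta(\varphi,s)$ whose codes increase strictly with $\langle\varphi,s\rangle$. Then $b$ is injective and its range $R$ is computable. Define
$$f^-(b(\varphi,s))=b(\varphi,s+1),\qquad f^-(\varphi)=b(\varphi,0)\quad\text{for }\varphi\notin R.$$
This is a total computable function with infinite orbits. Obtain the computable permutation $f$ from the list
$$b(\varphi_0,0),\ \varphi_0,\ b(\varphi_1,0),\ \varphi_1,\ \dots$$
by keeping only the first occurrence of each sentence.

Consider the system $\langle\mathrm{Cn}_T,f,f^-,\bot\rangle$. We prove by induction on $u$ that position $u$ settles on a member of $A$, and that if $f_u=b(\varphi,s)$, then this member implies $\varphi^{A(\varphi)}$. By the induction hypothesis, $L(u)$ exists and is contained in $A$.

Suppose $f_u=b(\varphi,s)$. By Lemma 2.1(a), $(*)$, (1) and (2), position $u$ settles on the first $b(\varphi,t)$ with $t\ge s$ that belongs to $A$. By (3), this sentence implies $\varphi^{A(\varphi)}$.

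Suppose $f_u=\varphi\notin R$. Then $b(\varphi,0)=f_v$ for some $v<u$, so $L(u)\vdash\varphi^{A(\varphi)}$. If $\varphi\in A$, position $u$ settles on $\varphi$. Otherwise $\varphi$ is inconsistent with $L(u)$ and is revised to $b(\varphi,0)$. As in the previous case, the position then settles on a member of $A$.

Thus the system is loopless, $L\subseteq A$, and $L$ decides every sentence. By Lemma 2.1(c), it represents $\mathrm{Cn}_T(L)=A$. ∎

**Lemma 3.3.** *If $A\le_{tt}W$, then a dialectical system over $T$ represents $A$.*

*Proof.* From the reduction we compute, for each $k$, a number $u_k$ and a Boolean combination $\beta_k$ of $\theta_0,\dots,\theta_{u_k}$ such that $(\varphi_k\leftrightarrow\beta_k)\in A$. Concatenate the blocks
$$\neg\theta_0,\ \dots,\ \neg\theta_{u_k},\ \ \varphi_k\leftrightarrow\beta_k,\ \ \varphi_k\qquad(k=0,1,\dots),$$
and obtain $f$ by keeping only first occurrences. Every member of a block is safe, except possibly the last.

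Consider the system $\langle\mathrm{Cn}_T,f,\bot\rangle$. We prove by induction that position $u$ settles on $f_u$ if $f_u\in A$, and on a blank otherwise.

If $f_u$ is safe, this follows from $(*)$. Otherwise $f_u$ first occurs as the last member $\varphi_k$ of a block, and the other members of that block occupy earlier positions. By induction, $L(u)$ is contained in $A$ and contains both $\varphi_k\leftrightarrow\beta_k$ and every $\neg\theta_n$ with $n\le u_k$ and $n\notin W$. The theory $T$ proves $\theta_n$ for $n\in W$. Hence $T\cup L(u)$ decides $\varphi_k$ as $A$ does, and Lemma 2.1(a) completes the induction.

Thus $L=A$, and the system represents $A$. ∎

**Proof of Theorem B.** Necessity is Lemma 3.1. Sufficiency is Lemmas 3.2 and 3.3. ∎

**Proof of Theorem A.** The implication (2)⇒(1) is trivial, and (1)⇒(3) is Lemma 3.1.

Assume (3), and let $n\mapsto\theta_n$ be a many-one reduction of $W$ to $A$. Given any c.e. theory $T\subseteq A$, let $S$ be generated by $T\cup\{\theta_n:n\in W\}$. Then $S$ is c.e., $S\subseteq A$, and $W$ is $S$-coded in $A$. Lemma 3.2 gives (2).

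The dialectical case is the same, using Lemma 3.3 and the fact that $W\le_{tt}A$ implies $W\le_m A$. ∎

## 4. Proof of Theorem C

Let $T$ be e.i., and let $\mathrm{Comp}(T)$ be the nonempty $\Pi^0_1$ class of its completions. We use the following consequence of the Pour-El–Kripke theorem.

**Lemma 4.1.** *Let $Y\subseteq2^\omega$ be a nonempty $\Pi^0_1$ class. There are a bijection*
$$\mathrm{Comp}(T)\times Y\to\mathrm{Comp}(T),\qquad (C,Z)\mapsto[C,Z],$$
*and a computable sequence of sentences $(\pi_n)$ such that*
$$\pi_n\in[C,Z]\iff n\in Z,\qquad\qquad [C,Z]\equiv_{tt}C\oplus Z.$$
*The truth-table reductions do not depend on $C$ or $Z$.*

*Proof.* Add new propositional letters $p_0,p_1,\dots$ to the language. Choose a c.e. set of binary strings whose infinite extensions form the complement of $Y$. Let $T^*$ be generated by $T$ and the axioms $\neg\bigwedge_{i<|\tau|}p_i^{\tau(i)}$ for $\tau$ in this set.

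The theory $T^*$ is c.e., and it is consistent because $Y\neq\emptyset$. Its provable and refutable sentences include those of $T$, so it is e.i.

Let $\chi$ be a sentence whose new letters are among $p_0,\dots,p_{k-1}$. For $\tau\in2^k$, obtain $\chi_\tau$ by replacing these letters by $\top$ or $\bot$ according to $\tau$. Then $\bigwedge_{i<k}p_i^{\tau(i)}$ logically implies $\chi\leftrightarrow\chi_\tau$. Hence the completions of $T^*$ are exactly the theories generated by
$$C\cup\{p_n^{Z(n)}:n\in\omega\},\qquad C\in\mathrm{Comp}(T),\ Z\in Y.$$
Such a theory contains $\chi$ if and only if $\chi_{Z\restriction k}\in C$. It is therefore truth-table equivalent to $C\oplus Z$, by fixed reductions.

Now transport these completions and the letters $p_n$ to $T$ along the isomorphism given by (F1). ∎

Taking $Y$ to be the class of $\{0,1\}$-valued DNC functions gives the following standard fact.

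**Lemma 4.2.** *Every completion of $T$ truth-table computes a $\{0,1\}$-valued DNC function.* ∎

**Lemma 4.3.** *Let $W$ be a Turing complete c.e. set. Apply Lemma 4.1 to*
$$Y=\{Z_0\oplus Z_1:W\subseteq Z_0\}.$$
*If $C$ is a $\Delta^0_2$ completion of $T$ and $B$ is a $\Delta^0_2$ set, then $A=[C,W\oplus B]$ is $p$-dialectical over $T$.*

*Proof.* If $n\in W$, then $2n$ belongs to every member of $Y$. Since the map in Lemma 4.1 is onto, $\pi_{2n}$ belongs to every completion of $T$. Hence $T\vdash\pi_{2n}$. If $n\notin W$, then $\neg\pi_{2n}\in A$.

So $W$ is $T$-coded in $A$. Also $A\equiv_{tt}C\oplus W\oplus B\le_{\rm T}W$. Apply Theorem B. ∎

**Proof of Theorem C.** (1) By (F2), fix a completion $C\le_{tt}K$. Apply Lemma 4.3 with $W=K$, and put
$$\xi_n=\pi_{2n+1},\qquad A_B=[C,K\oplus B].$$
Then $\xi_n\in A_B$ if and only if $n\in B$. Moreover $A_B\equiv_{tt}C\oplus K\oplus B\equiv_{tt}B\oplus K$.

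(2) The implication (i)⇒(ii) is trivial.

For (ii)⇒(iii), let $A\equiv_{tt}B$ be a represented completion. Theorem A gives a c.e. set $W$ with $W\le_m A\le_{\rm T}W$. By Lemma 4.2 and (F3), $W$ is Turing complete. The set $B$ is $\Delta^0_2$, and both $A$ and $W$ are truth-table reducible to it.

For (iii)⇒(i), let $C\le_{tt}B$ be a completion, and let $W\le_{tt}B$ be c.e. and Turing complete. Lemma 4.3 gives a completion that is $p$-dialectical over $T$ and is truth-table equivalent to $C\oplus W\oplus B\equiv_{tt}B$. ∎

## 5. Proof of Theorem D

Fix any computable well-ordering, of order type $\lambda\ge2$. Represent the ordinals below $\omega^\lambda$ by Cantor normal forms with exponents in this ordering. Comparison and the natural (Hessenberg) sum are then computable. The natural sum is strictly increasing in each argument. The natural sum of finitely many ordinals below $\omega^\beta$ is again below $\omega^\beta$.

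Let $0<\alpha<\omega^\lambda$. Following the terminology of [8], a set $B$ is **$\alpha$-c.a.** if there are computable functions $g_s(n)\in\{0,1\}$ and $o_s(n)<\alpha$ such that:

- $\lim_sg_s(n)=B(n)$;
- $o_{s+1}(n)\le o_s(n)$, with strict inequality whenever $g_{s+1}(n)\ne g_s(n)$.

The **level** of $B$ is the least such $\alpha$, if there is one. The $1$-c.a. sets are the computable sets, and the $\omega$-c.a. sets are the $\omega$-c.e. sets.

The next lemma is analogous to the collapse between powers of $\omega$ in Downey and Greenberg's hierarchy of Turing degrees [8]. Here only the individual membership questions are assumed to have approximations, and we combine them by averaging over parities.

**Lemma 5.1.** *Let $\gamma=\omega^\beta$ with $0\le\beta<\lambda$, and let $1\le m<\omega$. A complete theory that is $(\gamma\cdot m)$-c.a. is $\gamma$-c.a.*

*Proof.* Let $g,o$ witness that the complete theory $A$ is $(\gamma\cdot m)$-c.a. For finite $E\subseteq\omega$, let $\chi_E$ be a Boolean combination saying that an odd number of the sentences $\varphi_i$, $i\in E$, hold. Abbreviate $g_s(\chi_E)$ to $g_s(E)$, and write
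$$o_s(\chi_E)=\gamma\cdot j_s(E)+\eta_s(E),\qquad j_s(E)<m,\quad\eta_s(E)<\gamma.$$
The number $j_s(E)$ is nonincreasing in $s$. While it stays constant, $\eta_s(E)$ is nonincreasing.

Identify $n$ with $\{0,\dots,n-1\}$. Call a stage $s$ **$n$-coherent** if
$$g_s(E)\equiv\sum_{i\in E}g_s(\{i\})\pmod 2\qquad\text{for all }E\subseteq n.$$
This condition is decidable. Since $A$ is a complete theory, all sufficiently large stages are $n$-coherent. Pairing each $E$ with $E\mathbin{\triangle}\{i\}$ gives the following fact.

> (†) If $s,t$ are $n$-coherent, $i<n$, and $g_s(\{i\})\ne g_t(\{i\})$, then $g_s(E)\ne g_t(E)$ for exactly half of the sets $E\subseteq n$.

Define
$$J_s(n)=2^{-n}\sum_{E\subseteq n}j_s(E),\qquad J(n)=\lim_sJ_s(n),\qquad \ell=\liminf_nJ(n).$$
Then $0\le\ell\le m-1$. Fix a rational $r$ with $\ell<r<\ell+\frac14$. Fix $n_0$ such that $J(n)>\ell-\frac14$ for all $n\ge n_0$. These two constants are built into the following algorithm.

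Given $i$, search for $n>\max(i,n_0)$ and an $n$-coherent stage $s_0$ with $J_{s_0}(n)<r$. The search terminates, because $J(n)<r$ for infinitely many $n$.

For the pair found, $J_{s_0}(n)-J(n)<\frac12$. Hence more than half of the sets $E\subseteq n$ satisfy $j_s(E)=j_{s_0}(E)$ for all $s\ge s_0$. Call these sets *stable*.

Let $s_0<s_1<\cdots$ list the $n$-coherent stages from $s_0$ on. Put $G_k(i)=g_{s_k}(\{i\})$. Let $O_k(i)$ be the natural sum of the ordinals $\eta_{s_k}(E)$, taken over those $E\subseteq n$ with $j_{s_k}(E)=j_{s_0}(E)$. These functions are computable, $O_k(i)<\gamma$, and $\lim_kG_k(i)=A(\varphi_i)$.

As $k$ increases, each summand stays the same, decreases, or disappears permanently. So $O_{k+1}(i)\le O_k(i)$. If $G_{k+1}(i)\ne G_k(i)$, then by (†) some stable $E$ has $g_{s_{k+1}}(E)\ne g_{s_k}(E)$. Its summand strictly decreases, so $O_{k+1}(i)<O_k(i)$. Thus $A$ is $\gamma$-c.a. ∎

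**Proof of Theorem D.** The implication (1)⇒(2) is trivial.

For (2)⇒(3), let a completion $A$ have level $\alpha$. Choose $\beta$ and $m$ with $\omega^\beta\le\alpha\le\omega^\beta\cdot m$. By Lemma 5.1, $A$ is $\omega^\beta$-c.a., so $\alpha=\omega^\beta$. By Lemma 4.2, $A$ is not computable, so $\beta\ge1$.

For (3)⇒(1), let $\alpha=\omega^\beta$ with $\beta\ge1$. We first obtain a set $B$ of level $\alpha$ by Ershov's diagonal argument [10].

Let $n$ code a nonzero ordinal $\delta<\alpha$ and a program for a partial function $(s,x)\mapsto(g_s(x),o_s(x))$. Start approximating $B(n)$ with guess $0$ and counter $\delta$. Compute the pairs $(g_s(n),o_s(n))$ successively for $s=0,1,\dots$, stopping permanently if one violates the rules for a $\delta$-c.a. approximation. Whenever a new legal pair appears, change the guess to $1-g_s(n)$ and the counter to $o_s(n)$. For numbers that are not such codes, use constant guess $0$ and counter $0$.

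This defines an $\alpha$-c.a. set $B$. It differs from every $\delta$-c.a. set with $\delta<\alpha$, so it has level $\alpha$.

Take $A_B$ from Theorem C. The set $B\oplus K$ is $\alpha$-c.a. Every set truth-table reducible to it is also $\alpha$-c.a.: evaluate the truth table on the current guesses, and use the natural sum of their counters. Hence $A_B$ is $\alpha$-c.a. Since $B\le_m A_B$, it is not $\delta$-c.a. for any $\delta<\alpha$. ∎

## 6. Proof of Theorem E

For parts 1–3, use (F2) to fix a completion $C$ of $T$ with $C'\le_{tt}K$. Define $d(e)=1$ if $\Phi^C_e(e)$ halts with output $0$, and $d(e)=0$ otherwise. Then $d\le_{tt}K$, and
$$\Phi_e^C(e)\text{ never halts with output }d(e).\tag{‡}$$

### Part 1

Let $P$ be a Turing complete hypersimple set, as in (F4). By Theorem C(2), some completion $A\equiv_{tt}C\oplus P$ is $p$-dialectical over $T$. Since $A\le_{tt}K$, it is $\omega$-c.e.

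Suppose $A$ is dialectical. By Theorem A, it is truth-table equivalent to a c.e. set. By Lemma 4.2 and (F3), that set is wtt complete. Hence $d=\Gamma^{C\oplus P}$ for some functional $\Gamma$, where the queries to $P$ on input $e$ lie below a computable bound $u(e)$.

We now adapt the classical argument that hypersimple sets are not wtt complete [11]. For each binary string $\tau$, compute an index $e_\tau$ such that
$$\Phi^C_{e_\tau}=\Gamma^{C\oplus\tau1^\infty}.$$
Choose a computable function $h$ such that $h(a)>a$ and $h(a)\ge u(e_\tau)$ for all $\tau$ of length $a$.

Suppose $[a,h(a))\subseteq P$, and let $\tau=P\restriction a$. Then $\tau1^\infty$ agrees with $P$ below $u(e_\tau)$. So $\Phi^C_{e_\tau}(e_\tau)=d(e_\tau)$, contrary to (‡).

Thus every interval $[a,h(a))$ meets $\omega\setminus P$. The intervals $[h^k(0),h^{k+1}(0))$ now contradict the hypersimplicity of $P$. ∎

### Part 2

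We construct $G\equiv_{\rm T}K$ such that no Turing complete c.e. set is truth-table reducible to $C\oplus G$. This suffices. Indeed, Lemma 4.1 with $Y=2^\omega$ then gives a completion $[C,G]\equiv_{tt}C\oplus G$ of degree $\mathbf0'$, and by Theorem C(2) no system represents it.

Effectively list all triples $(\psi_e,V_e,\Gamma_e)$ consisting of a partial computable function whose values are truth-table conditions, a c.e. set, and a Turing functional. Let $\Psi_e^Z(n)$ be the value of the condition $\psi_e(n)$ on $C\oplus Z$. It is undefined if $\psi_e(n)$ is undefined. A computation that queries an undefined oracle value diverges.

Using oracle $K$, we choose $g_0<g_1<\cdots$. Put $G_m=\{g_i:i<m\}$ and $G=\bigcup_mG_m$. Once $G_e$ is known, compute an index $z_e$ such that
$$\Phi^C_{z_e}=\Gamma_e^{\Psi_e^{G_e}}.$$
Let $U_e$ be the class of sets $Z$ such that the computation $\Gamma_e^{\Psi_e^Z}(z_e)$ halts with output $d(z_e)$, and every oracle answer it receives agrees with $V_e$. This class has three properties.

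- **$G_e\notin U_e$.** This follows from (‡).
- **$U_e$ is clopen.** If it is nonempty, then $\Gamma_e^{V_e}(z_e)$ halts with output $d(z_e)$, and $\psi_e$ is defined on its finite set $N$ of queries. In that case $U_e=\{Z:\Psi_e^Z(n)=V_e(n)\text{ for all }n\in N\}$.
- **$K$ uniformly decides whether a given finite set belongs to $U_e$.** Use $C'\le_{\rm T}K$ to decide whether the computation halts. If it does, run it, and check its output and oracle answers using $K$.

At step $m$, assume that $G_m\notin U_e$ for all $e\le m$. For $m=0$ this is the first property. As $t\to\infty$, the sets $G_m\cup\{t\}$ converge to $G_m$ in Cantor space. Since the classes $U_e$ are closed, every sufficiently large $t$ exceeds all members of $G_m$ and satisfies
$$K_t\restriction m=K\restriction m,\qquad G_m\cup\{t\}\notin U_e\quad\text{for all }e\le m,$$
where $(K_t)$ is a computable enumeration of $K$. Use $K$ to find such a $t$, and put $g_m=t$. Since also $G_{m+1}\notin U_{m+1}$, the assumption holds at step $m+1$.

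By construction $G\le_{\rm T}K$. Conversely $K\le_{\rm T}G$, because $K\restriction m=K_{g_m}\restriction m$. Each $U_e$ is open and contains no $G_m$ with $m\ge e$. Hence $G\notin U_e$ for every $e$.

Suppose that a Turing complete c.e. set $V$ satisfies $V\le_{tt}C\oplus G$. Then for some $e$ we have $\Psi_e^G=V_e=V$ and $\Gamma_e^V=d$. This gives $G\in U_e$, a contradiction. ∎

### Part 3

Apply Lemma 4.1 with $Y=2^\omega$, and let $A=[C,K]$. Then $A\equiv_{tt}K$. By Theorem A, it is dialectical over a c.e. extension of $T$.

Suppose $W$ is $T$-coded in $A$ by $(\theta_n)$. Then
$$n\in W\iff\theta_n\in[C,Z]\text{ for every }Z\in2^\omega.$$
The forward implication holds because $T\vdash\theta_n$ for $n\in W$. The reverse implication follows by taking $Z=K$.

Membership of $\theta_n$ in $[C,Z]$ is given by a truth-table condition on $C\oplus Z$, computable from $n$. So $C$ decides the right-hand side by checking finitely many possibilities for $Z$. Thus $W\le_{\rm T}C$.

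Since $C$ is low and $A\equiv_{\rm T}K$, we have $A\not\le_{\rm T}W$. By Theorem B, $A$ is not $p$-dialectical over $T$. ∎

### Part 4

Let $M$ be the theory in (F5), and let $A$ be a $p$-dialectical completion of $M$. By Theorem A, it is $p$-dialectical over a c.e. theory $S\supseteq M$. By Theorem B, $A\le_{\rm T}S$. The theory $S$ is obtained from $M$ by adding one axiom, so $S\le_m M$ by the deduction theorem. Hence $A\le_{\rm T}M$.

Consequently $A$ is one of the sets
$$\{n:\Phi_e^M(n)\text{ halts with output }1\},\qquad e\in\omega.$$
These sets are uniformly computable in $M'\le_{\rm T}K$, so they form a uniformly $\Delta^0_2$ family. ∎

## References

1. J. Amidei, D. Pianigiani, L. San Mauro, G. Simi and A. Sorbi, *Trial and error mathematics I: Dialectical and quasidialectical systems*, Rev. Symb. Log. 9 (2016), 299–324.
2. J. Amidei, D. Pianigiani, L. San Mauro and A. Sorbi, *Trial and error mathematics II: Dialectical sets and quasidialectical sets, their degrees, and their distribution within the class of limit sets*, Rev. Symb. Log. 9 (2016), 810–835.
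3. J. Amidei, U. Andrews, D. Pianigiani, L. San Mauro and A. Sorbi, *Trial and error mathematics: Dialectical systems and completions of theories*, J. Logic Comput. 29 (2019), 157–184. Numbering follows arXiv:1810.07103.
4. U. Andrews and L. San Mauro, *Comparing dialectical systems: Contradiction and counterexample in belief change (extended version)*, arXiv:2507.06798 (2025).
5. M. M. Arslanov, *On some generalizations of a fixed point theorem*, Soviet Math. (Iz. VUZ) 25, no. 5 (1981), 1–10.
6. C. Bernardi, *Aspetti ricorsivi degli insiemi dialettici*, Boll. Un. Mat. Ital. (4) 9 (1974), 51–61.
7. J. C. E. Dekker, *A theorem on hypersimple sets*, Proc. Amer. Math. Soc. 5 (1954), 791–796.
8. R. Downey and N. Greenberg, *A Hierarchy of Turing Degrees*, Annals of Mathematics Studies 206, Princeton University Press, 2020.
9. R. Downey, C. Jockusch and M. Stob, *Array nonrecursive sets and multiple permitting arguments*, in Recursion Theory Week, Lecture Notes in Math. 1432, Springer, 1990, 141–173.
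10. Yu. L. Ershov, *On a hierarchy of sets, II*, Algebra and Logic 7 (1968), 212–232.
11. R. M. Friedberg and H. Rogers, Jr., *Reducibility and completeness for sets of integers*, Z. Math. Logik Grundlagen Math. 5 (1959), 117–125.
12. C. G. Jockusch, Jr. and R. I. Soare, *$\Pi^0_1$ classes and degrees of theories*, Trans. Amer. Math. Soc. 173 (1972), 33–56.
13. R. Magari, *Su certe teorie non enumerabili*, Ann. Mat. Pura Appl. (4) 98 (1974), 119–152.
14. D. A. Martin and M. B. Pour-El, *Axiomatizable theories with few axiomatizable extensions*, J. Symbolic Logic 35 (1970), 205–209.
15. A. Nies, *Computability and Randomness*, Oxford University Press, 2009.
16. M. B. Pour-El and S. Kripke, *Deduction-preserving "recursive isomorphisms" between theories*, Fund. Math. 61 (1967), 141–163.
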